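\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Additive Approximations for APSP in Dense Weighted\\ Undirected Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that all distances in an undirected graph with non-negative weights can be approximated deterministically, with additive error $2\sum_{i=1}^{k+1}W_i$, in $\tilde O(n^{2+\frac{1}{3k+2}})$ time. Here $W_1\ge W_2\ge\cdots$ are the edge weights of a shortest path. The theorem is due to Roditty and Sapir [FSTTCS'25], and it extends an unweighted result of Dor, Halperin and Zwick [FOCS'96 and SICOMP'00].

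Our algorithm orders the vertices greedily, invokes Dijkstra's algorithm once from each vertex, and evaluates one min-plus product naively. Its error is bounded by a single induction, and Dijkstra's algorithm is the only tool that we cite. For fixed $k$ the runtime is $O(n^{2+\frac{1}{3k+2}})$, with no logarithmic factors. The same argument gives error $2W_1$ in $O(n^{7/3})$ time.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \textbf{A}ll-\textbf{P}airs \textbf{S}hortest \textbf{P}aths (\emph{APSP}) problem asks for the distance $\delta(u,v)$ between every two vertices of a graph. We consider undirected graphs with $n$ vertices, $m$ edges and non-negative real weights. On dense graphs the classical algorithms take cubic time, and the recent truly subcubic algorithm of Alman and Vassilevska Williams~\cite{AV} still has an exponent close to $3$. Much better runtimes are known for \textbf{A}ll-\textbf{P}airs \textbf{A}pproximate \textbf{S}hortest \textbf{P}aths (\emph{APASP}). A $+\beta$-APASP is a matrix $d$ with $\delta(u,v)\le d[u,v]\le\delta(u,v)+\beta$ for all $u,v$.

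For unweighted graphs, Dor, Halperin and Zwick~\cite{DHZ} computed a $+2(k+1)$-APASP in $\tilde O(n^{2-\frac1{k+2}}m^{\frac1{k+2}})$ time, and also in $\tilde O(n^{2+\frac1{3k+2}})$ time. In a weighted graph the error has to scale with the weights. Cohen and Zwick~\cite{CZ} expressed it through $W_i$, the $i$th largest edge weight on a shortest path, and obtained a $+2\sum_{i=1}^{k+1}W_i$-APASP within the first runtime. Roditty and Sapir obtained it within the second runtime, and this is their main theorem~\cite[Theorem~5.3]{RS}.

The estimate for a pair comes from a shortest path with a few detours, each costing at most twice the weight of some edge of the path. One has to show that there are at most $k+1$ detours, and that no edge pays for two of them. The proof in~\cite{RS} derives a three-case recurrence for the error in terms of eight auxiliary functions. It then shows that the unrolled recurrence never repeats an edge, bounds its depth in two ways, and balances the two bounds. This suggests the following question.

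\begin{question}\label{que:main}
Is there one invariant that both counts the detours and keeps their edges distinct?
\end{question}

We answer Question~\ref{que:main} positively. Every source \emph{sees} only part of the graph, and the invariant (Lemma~\ref{lem:main}) says that a source pays only for edges that it does not see, with a budget that drops by one at each detour. We also replace the hitting sets by the prefixes of one greedy order, whose analysis takes a paragraph. The result is Theorem~\ref{thm:main}, which has the full approximation guarantee of~\cite{RS} and a slightly better runtime. Table~\ref{tab:compare} compares the two proofs.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
 & \textbf{Roditty and Sapir~\cite{RS}} & \textbf{This paper}\\
\hline\hline
Sets $S_i$ & $3k+2$ hitting sets (cited) & prefixes of one order (proved)\\
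\hline
Products $S_a\times S_b\times S_c$ & all with $a+b+c\ge 3k+1$ & only $S_k\times S_{k+2}\times S_{k-1}$\\
\hline
Error analysis & recurrence, distinctness, two depth bounds & one induction\\
\hline
$+2W_1$ in time $n^{7/3}$ & separate algorithm and analysis & the case $k=0$\\
\hline
Runtime for fixed $k$ & $\tilde O(n^{2+\frac1{3k+2}})$ & $O(n^{2+\frac1{3k+2}})$\\
\hline
\end{tabular}
\caption{Two proofs of the $+2\sum_{i=1}^{k+1}W_i$-APASP theorem.}\label{tab:compare}
\end{table}

\subsection{Related Work}

Most of our algorithmic ingredients are known. Detours through a small dominating set go back to Aingworth, Chekuri, Indyk and Motwani~\cite{ACIM}. Dor, Halperin and Zwick~\cite{DHZ} introduced the hierarchy of sources, the reuse of earlier estimates as auxiliary edges, and the exchange of the two endpoints at every step of the analysis. Cohen and Zwick~\cite{CZ} handled weights by keeping the lightest edges at each vertex. From Roditty and Sapir~\cite{RS} we take the idea of detouring to the highest pivot that an edge can pay for.

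Saha and Ye~\cite{SY} assign levels to vertices and edges, and use a fast approximate min-plus product of the same shape as ours. They obtain additive error $2\sum_{i=1}^{k+1}W_i$ together with a multiplicative stretch of $1+\varepsilon$. Their comparison table also lists the dense runtimes of~\cite{DHZ} for weighted graphs, with a reference to adaptations from~\cite{CZ}. Our greedy order is in the spirit of the early hitting sets of Roditty, Thorup and Zwick~\cite{RTZ}, which derandomize sampling without a logarithmic loss. Our contribution is the invariant, and an algorithm reduced to what the invariant needs.

Among other results, Elkin, Gitlitz and Neiman~\cite{EGN} compute a $+2(k+1)W_1$-APASP in $\tilde O(n^{2+\frac1{k+2}})$ time. Jin, Kirkpatrick, Stawarz and Vassilevska Williams~\cite{JKSV} give faster algebraic algorithms for unweighted graphs. Koveshi, Roditty and Sapir~\cite{KRS} recently adapted the algorithm of~\cite{RS} to decremental graphs, with weaker guarantees. We know of no earlier simplification of the static proof.

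\section{Toolkit}\label{sec:toolkit}

\subsection{Basic graph notions}

Let $G=(V,E,w)$ be a simple undirected graph with $n\ge2$ vertices and $w:E\to\mathbb R^{\ge0}$. A \emph{walk} may repeat vertices and edges, and its weight $w(P)$ counts edges with multiplicity. For a set $F$ of edges, $w(F)$ is their total weight. For a path $P$, we write $W_i(P)$ for its $i$th largest edge weight, or $0$ if $P$ has fewer than $i$ edges. We use the fact that Dijkstra's algorithm computes the distances from one source, in a graph with $n$ vertices and $m'$ non-negative edges, in $O(m'+n\log n)$ time~\cite{FT}.

\subsection{Nearest neighbours, pivots and levels}

Sort the neighbours of every vertex $y$ by non-decreasing edge weight. For $S\subseteq V$, let $L_S(y)$ be the longest prefix of this list that contains no vertex of $S$, and let $M(S)=\sum_{y\in V}|L_S(y)|$.

\begin{lemma}\label{lem:order}
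In $O(n^2\log n)$ time we can order $V$ as $v_1,\dots,v_n$ so that $M(\{v_1,\dots,v_j\})\le \frac{2n^2}{j+1}$ for all $0\le j\le n$.
\end{lemma}

\begin{proof}
Given $S=\{v_1,\dots,v_j\}$, let $v_{j+1}\notin S$ be a vertex whose addition decreases $M$ the most. Adding the $r$th vertex from the end of $L_S(y)$ shortens this prefix by $r$. By Cauchy--Schwarz, the decreases offered by all the candidates therefore sum to
\[
\sum_{y\in V}\bigl(1+2+\dots+|L_S(y)|\bigr)\ \ge\ \frac12\sum_{y\in V}|L_S(y)|^2\ \ge\ \frac{M(S)^2}{2n}.
\]
So the best candidate decreases $M$ by at least $M(S)^2/(2n^2)$. With $z_j=M(\{v_1,\dots,v_j\})/(2n^2)$, this reads $z_{j+1}\le z_j(1-z_j)\le \frac{z_j}{1+z_j}$. Since $z_0\le1$, induction gives $z_j\le\frac1{j+1}$.

One scan of the current prefixes evaluates all candidates, and another updates the prefixes. Step $j$ thus takes $O(n+\frac{n^2}{j+1})$ time, for a total of $O(n^2\log n)$, including the sorting.
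\end{proof}

Fix an integer $q\ge2$. For $i\ge0$, let $S_i$ consist of the first $\lfloor n/q^i\rfloor$ vertices of the order, and put $S_{-1}=S_0=V$. These sets are nested, and the last non-empty one is $S_h$, where $h=\lfloor\log_q n\rfloor$. By Lemma~\ref{lem:order}, for all $i\ge 0$,
\begin{equation}\label{eq:sizes}
|S_i|\le n/q^i\qquad\text{and}\qquad M(S_i)\le 2nq^i .
\end{equation}

The \emph{pivot} $p_i(y)$ is the first vertex of $S_i$ in the list of $y$, if there is one. Let $H$ be the set of all edges $(y,p_i(y))$, so $|H|\le n(h+1)$. We give every vertex and every edge a \emph{level}:
\begin{itemize}
\item For a vertex $v$, the level $\ell(v)$ is the largest $i$ with $v\in S_i$.
\item For an edge $e\in H$, we set $\ell(e)=0$.
\item For any other edge $e$, the level $\ell(e)$ is the largest $i\ge 0$ such that, at both endpoints $y$ of $e$, the pivot $p_i(y)$ exists and $w(y,p_i(y))\le w(e)$. The index $i=0$ always qualifies.
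\end{itemize}
All pivots and levels can be found by $O(h+1)$ scans of the lists, in $O(n^2\log n)$ time. We need two properties of levels. The first is immediate from the definition, by taking $p=p_{\ell(e)}(y)$.

\begin{observation}\label{obs:pivot}
Every endpoint $y$ of an edge $e$ has a neighbour $p$ with $\ell(p)\ge\ell(e)$, such that the edge $(y,p)$ has level $0$ and weight at most $w(e)$.
\end{observation}

\begin{observation}\label{obs:count}
At most $2nq^{i+1}+|H|$ edges have level at most $i$.
\end{observation}

\begin{proof}
Let $e=(x,y)\notin H$ have level at most $i$. At one of its endpoints, say $y$, the pivot $p_{i+1}(y)$ is either missing or joined to $y$ by an edge heavier than $e$. In both cases $x\in L_{S_{i+1}}(y)$. There are at most $M(S_{i+1})\le 2nq^{i+1}$ such edges.
\end{proof}

We say that a vertex $s$ \emph{sees} an edge $e$ if $\ell(e)\le\ell(s)$. It sees a walk if it sees every edge of the walk. Note that every vertex sees the edges of level $0$.

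\section{Overview}\label{sec:overview}

There are at most $n/q^i$ sources of level $i$, and each sees about $nq^{i+1}$ edges. Invoking Dijkstra's algorithm from every source, on the edges that it sees, therefore costs about $n^2q$ per level.

Suppose that $s$ does not see some walk from $s$ to $t$. Let $e$ be the last edge that it misses, and let $p$ be the vertex that Observation~\ref{obs:pivot} provides at the far end of $e$. Then $s$ sees the way from $p$ to $t$, so all it needs is an estimate between $p$ and $s$. At a price of $2w(e)$, we have replaced the pair $(s,t)$ by the pair $(p,s)$. The new source has a higher level and sees $e$, so $e$ is not paid for again.

Each such step turns a pair in $S_i\times S_{i-1}$ into a pair in $S_{i+1}\times S_i$. After $k$ steps the pair lies in $S_k\times S_{k-1}$, and one detour is left. We spend it on an edge of maximum level, whose pivot sees the whole walk. If that level is $k+1$, an ordinary step works. Otherwise the pivot lies in $S_{k+2}$, and we can afford to try all of $S_{k+2}$ for every pair. This costs $n^3/q^{k+(k+2)+(k-1)}=n^3/q^{3k+1}$, which equals $n^2q$ when $q=n^{\frac1{3k+2}}$.

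\section{Additive $+2\sum_{i=1}^{k+1}W_i$-APASP}\label{sec:main}

Algorithm~\ref{alg:main} fills the matrix $d$ one row at a time, following the greedy order. A row is never changed after its turn. The matrix need not be symmetric, and both $d[u,v]$ and $d[v,u]$ will satisfy the guarantee.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$+2\sum_{i=1}^{k+1}W_i$-APASP}\label{alg:main}
\textbf{Input:} A graph $G=(V,E,w)$ and integers $k\ge0$ and $q\ge2$.\;
\textbf{Output:} A matrix $d$ of distance estimates.\;
\BlankLine
Compute the order $v_1,\dots,v_n$, the sets $S_i$ and the levels\;
\For{$s=v_1,\dots,v_n$}{
  Let $G_s$ consist of the edges that $s$ sees, together with an auxiliary edge $(s,p)$ of weight $d[p,s]$ for every $p$ that precedes $s$\;
  Invoke Dijkstra's algorithm from $s$ on $G_s$, and store the distances in $d[s,\cdot]$\;
  \If{$s\in S_k$}{
    \For{$p\in S_{k+2}$ that precedes $s$, and $t\in S_{k-1}$}{
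      $d[s,t]\leftarrow\min\{d[s,t],\ d[p,s]+d[p,t]\}$\;
    }
  }
}
\Return $d$\;
\end{algorithm}

If $\ell(p)>\ell(s)$, then $p$ precedes $s$, so row $p$ is final when row $s$ is computed. The Dijkstra invocation therefore gives (a) and (b) below, and the inner loop gives (c).

\begin{observation}\label{obs:rules}
For all $s,t,p\in V$:
\begin{enumerate}
\item[(a)] If $s$ sees a walk $B$ from $s$ to $t$, then $d[s,t]\le w(B)$.
\item[(b)] If $\ell(p)>\ell(s)$ and $s$ sees a walk $B$ from $p$ to $t$, then $d[s,t]\le d[p,s]+w(B)$.
\item[(c)] If $\ell(p)>\ell(s)$, $s\in S_k$, $p\in S_{k+2}$ and $t\in S_{k-1}$, then $d[s,t]\le d[p,s]+d[p,t]$.
\end{enumerate}
\end{observation}

The next lemma is the entire error analysis. It is stated for arbitrary walks, so that it still applies after a detour.

\begin{lemma}\label{lem:main}
Let $0\le i\le k$, and let $P$ be a walk from $s\in S_i$ to $t\in S_{i-1}$. There is a set $F$ of at most $k+1-i$ edges of $P$, none of them seen by $s$, such that
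\[
d[s,t]\le w(P)+2w(F).
\]
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.5pt}]
\node[dot,label=below:$s$] (s) at (0,0) {};
\node[dot,label=below:$x$] (x) at (3.2,0) {};
\node[dot,label=below:$y$] (y) at (4.6,0) {};
\node[dot,label=below:$t$] (t) at (8.2,0) {};
\node[dot,label=above:$p$] (p) at (4.6,1.3) {};
\draw[dashed] (s)--(x);
\draw[very thick] (x)--node[below]{$e$}(y);
\draw[dashed] (y)--(t);
\draw (y)--(p);
\draw[->,rounded corners] (4.35,1.2)--(4.35,0.3)--node[above]{$A$}(0.1,0.3);
\draw[->,rounded corners] (4.85,1.2)--(4.85,0.3)--node[above]{$B$}(8.1,0.3);
\end{tikzpicture}
\caption{The walk $P$ is cut at $y$, and both parts are extended to $p$.}\label{fig:step}
\end{figure}

\begin{proof}
We use downward induction on $i$. If $s$ sees $P$, then $F=\varnothing$ works by (a). Otherwise, choose an edge $e$ of $P$ that $s$ does not see, as follows. If $i<k$, take the last such edge on $P$. If $i=k$, take the last edge of maximum level on $P$. Say that $P$ traverses $e$ from $x$ to $y$, and let $p$ be the neighbour of $y$ from Observation~\ref{obs:pivot}. Then
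\[
\ell(p)\ge\ell(e)>\ell(s)\ge i .
\]
Let $A$ be the walk that steps from $p$ to $y$ and follows $P$ back to $s$. Let $B$ be the walk that steps from $p$ to $y$ and follows $P$ on to $t$ (see Figure~\ref{fig:step}). Since $w(y,p)\le w(e)$, we have $w(A)+w(B)\le w(P)+2w(e)$. We claim that
\begin{align}
d[s,t]&\le d[p,s]+w(B),\label{eq:B}\\
d[p,s]&\le w(A)+2w(F'),\label{eq:A}
\end{align}
for some set $F'$ of at most $k-i$ edges of $A$, none of them seen by $p$.
\begin{itemize}
\item \textbf{Case $i<k$.} By the choice of $e$, the vertex $s$ sees $B$, so (b) gives~\eqref{eq:B}. The walk $A$ leads from $p\in S_{i+1}$ to $s\in S_i$, so the induction hypothesis gives~\eqref{eq:A}.
\item \textbf{Case $i=k$.} As $e$ has maximum level, $p$ sees both $A$ and $B$. By (a), we get~\eqref{eq:A} with $F'=\varnothing$, and also $d[p,t]\le w(B)$. If $\ell(e)\ge k+2$, then $p\in S_{k+2}$ and (c) gives~\eqref{eq:B}. Otherwise $\ell(e)=k+1$, so every later edge of $P$ has level at most $k$. Then $s$ sees $B$, and (b) gives~\eqref{eq:B}.
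\end{itemize}
The vertex $p$ sees $(y,p)$ and $e$, so $F'$ consists of edges of $P$ other than $e$. Hence $F=F'\cup\{e\}$ is a set of at most $k+1-i$ edges of $P$, with $w(F)=w(F')+w(e)$. None of them is seen by $s$, because $\ell(s)<\ell(p)$ and $s$ does not see $e$. Combining~\eqref{eq:B} and~\eqref{eq:A},
\[
d[s,t]\le w(A)+w(B)+2w(F')\le w(P)+2w(F).\qedhere
\]
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $k\ge0$ be an integer and let $q=\lceil n^{\frac1{3k+2}}\rceil$. Algorithm~\ref{alg:main} deterministically computes a matrix $d$ such that, for all $u,v\in V$ and every shortest path $P$ between them,
\[
\delta(u,v)\le d[u,v]\le\delta(u,v)+2\sum_{i=1}^{k+1}W_i(P).
\]
Its runtime is $O\bigl(\min\{k+1,\log n\}\cdot n^{2+\frac1{3k+2}}\bigr)$, and in particular $\tilde O(n^{2+\frac1{3k+2}})$.
\end{theorem}

\begin{proof}
Every finite entry of $d$ is the weight of a walk in $G$ between the two vertices, so $d[u,v]\ge\delta(u,v)$. For the upper bound, apply Lemma~\ref{lem:main} to $P$ with $i=0$, recalling that $S_0=S_{-1}=V$. The set $F$ has at most $k+1$ edges of $P$, so $w(F)\le\sum_{i=1}^{k+1}W_i(P)$.

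We turn to the runtime. The order, the levels, and the $h+1$ subgraphs seen by the sources are prepared in $O(n^2\log n)$ time. By Observation~\ref{obs:count}, a source of level $i$ spends $O(nq^{i+1}+n\log n)$ time on Dijkstra's algorithm. By~\eqref{eq:sizes} there are at most $n/q^i$ such sources, so all invocations together take $O((h+1)n^2q+n^2\log n)$ time. Moreover, $n<q^{h+1}$ gives $\log_2 n<(h+1)q$. The total runtime, for any $q\ge 2$, is thus
\begin{equation}\label{eq:time}
O\bigl((h+1)\,n^2q+|S_k|\,|S_{k+2}|\,|S_{k-1}|\bigr).
\end{equation}
Our choice of $q$ satisfies $q^{3k+2}\ge n$. So the second term is at most $n^3/q^{3k+1}\le n^2q$, and $h\le\min\{3k+2,\log_2n\}$. Finally, $q\le2n^{\frac1{3k+2}}$.
\end{proof}

The error bound does not depend on $q$. For $k=0$ we have $|S_{-1}|=n$, so the second term of~\eqref{eq:time} is at most $n^3/q^2$. Choosing $q=\lceil n^{1/3}\rceil$ recovers the dense $+2W_1$ bound of~\cite{CZ} and~\cite[Theorem~4.4]{RS}, again without logarithmic factors.

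\begin{corollary}
A $+2W_1$-APASP can be computed deterministically in $O(n^{7/3})$ time.
\end{corollary}

\begin{remark}
Lemma~\ref{lem:main} uses only Observations~\ref{obs:pivot} and~\ref{obs:rules}, so it also proves the approximation guarantee of the original algorithm~\cite[Algorithm~2]{RS}. In the notation of that paper, give $e\in E$ the largest level $i$ with $e\notin E_{S_i}$. Add each auxiliary pivot edge $(y,p_j(y))$ to $G$ as an extra edge of level $0$ and weight $\delta(y,S_j)$, allowing loops and parallel edges. Observation~\ref{obs:pivot} then holds by the definition of $E_{S_i}$. Read $d[s,\cdot]$ immediately after the invocation from $s$ in phase $\ell(s)$, since later updates only decrease it. That invocation includes the edges that $s$ sees and the auxiliary edges $\{s\}\times V$, whose weights are updated symmetrically. This gives (a) and (b). When $\ell(s)\ge k$ it also includes $S_{k+2}\times S_{k-1}$, because $\ell(s)+(k+2)+(k-1)\ge3k+1$. This gives (c).
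\end{remark}

\begin{thebibliography}{99}\small

\bibitem{ACIM} D.~Aingworth, C.~Chekuri, P.~Indyk and R.~Motwani. Fast estimation of diameter and shortest paths (without matrix multiplication). \emph{SIAM J. Comput.} 28(4), 1999.

\bibitem{AV} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

\bibitem{CZ} E.~Cohen and U.~Zwick. All-pairs small-stretch paths. \emph{J. Algorithms} 38(2):335--353, 2001.

\bibitem{DHZ} D.~Dor, S.~Halperin and U.~Zwick. All-pairs almost shortest paths. \emph{SIAM J. Comput.} 29(5):1740--1759, 2000.

\bibitem{EGN} M.~Elkin, Y.~Gitlitz and O.~Neiman. Almost shortest paths with near-additive error in weighted graphs. \emph{SWAT}, 2022. arXiv:1907.11422.

\bibitem{FT} M.~L.~Fredman and R.~E.~Tarjan. Fibonacci heaps and their uses in improved network optimization algorithms. \emph{J. ACM} 34(3), 1987.

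\bibitem{JKSV} C.~Jin, Y.~Kirkpatrick, M.~Stawarz and V.~Vassilevska Williams. Improved additive approximation algorithms for APSP. arXiv:2511.04775, 2025.

\bibitem{KRS} E.~Koveshi, L.~Roditty and A.~Sapir. First near-additive all-pairs approximate shortest paths in decremental weighted graphs. arXiv:2611.04635, 2026.

\bibitem{RS} L.~Roditty and A.~Sapir. Additive, near-additive, and multiplicative approximations for APSP in weighted undirected graphs: trade-offs and algorithms. \emph{FSTTCS}, 2025. Numbering follows arXiv:2509.04640.

\bibitem{RTZ} L.~Roditty, M.~Thorup and U.~Zwick. Deterministic constructions of approximate distance oracles and spanners. \emph{ICALP}, pages 261--272, 2005.

\bibitem{SY} B.~Saha and C.~Ye. Faster approximate all pairs shortest paths. \emph{SODA}, 2024. arXiv:2309.13225.

\end{thebibliography}

\end{document}
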